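# A short proof of Landau damping for the Vlasov–Yukawa equation, uniformly in the size of the box

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Luo proved nonlinear Landau damping for the Vlasov–Yukawa equation on a torus of side $2\pi L$, uniformly in $L$, for data in an $L$-dependent Gevrey class. We give a short proof of a slightly stronger theorem. We bound the plasma echoes by summing out $d-1$ Cartesian coordinates and using an explicit concave weight. No analysis of collinear modes or of projected lattices is needed.

## 1. Introduction

Let $d\ge3$, $L\ge1$ and $\mathbb T_L^d=\mathbb R^d/(2\pi L\mathbb Z)^d$. We consider real solutions on $\mathbb T^d_L\times\mathbb R^d$ of

$$
\partial_th+v\cdot\nabla_xh+E\cdot\nabla_v(\mu+h)=0,\qquad E=-\nabla(1-\Delta)^{-1}\rho,\qquad \rho=\int h\,dv. \tag{1}
$$

### Notation

Spatial frequencies $k,\ell$ lie in $(\mathbb Z/L)^d$. We write $\int dk=L^{-d}\sum_k$. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ and convolutions of functions of $k$ refer to this measure. We put

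$$
\xi=(k,\eta),\qquad k_t=(k,kt),\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad m=\lfloor d/2\rfloor+1 .
$$

The Fourier transform in $x$ is $(2\pi)^{-d}\int e^{-ik\cdot x}\,dx$, and in $v$ it is $\int e^{-i\eta\cdot v}\,dv$. Thus $\|f\|_{L^2_{x,v}}^2=\iint|\hat f|^2\,dk\,d\eta$. For a weight $w(\xi)$, define

$$
[f]_w(k)=\Big(\sum_{|\alpha|\le m}\int w(k,\eta)^2\,|\partial_\eta^\alpha\hat f(k,\eta)|^2\,d\eta\Big)^{1/2}.
$$

By Plancherel and Leibniz, the norm $\|f\|_{H^a_m}:=\|\langle v\rangle^m\langle\nabla_{x,v}\rangle^af\|_{L^2}$ is equivalent to $\|[f]_{\langle\xi\rangle^a}\|_2$, uniformly in $L$.

### The theorem

We assume that, for some $\lambda_1,\kappa>0$, the equilibrium $\mu(v)$ satisfies

$$
\sup_\eta e^{\lambda_1\langle\eta\rangle^{1/3}}|\hat\mu(\eta)|+\big\|\langle v\rangle^me^{\lambda_1\langle\nabla\rangle^{1/3}}\nabla\mu\big\|_{L^2}\le\kappa^{-1} \tag{2}
$$

and the Penrose condition

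$$
\inf_{k\in\mathbb R^d,\ \operatorname{Re}z\ge0}\Big|1+\int_0^\infty e^{-zt}K(t,k)\,dt\Big|\ge\kappa,\qquad K(t,k)=\frac{|k|^2t}{\langle k\rangle^2}\hat\mu(kt). \tag{3}
$$

**Theorem.** *Assume (2) and (3). Let $\lambda_0>0$, and let $\sigma\ge\frac32d+7$ be an integer. Put*

$$
\Phi_L(r)=\min\Big\{\Big(\frac r{L^{d-1}}\Big)^{1/2},\Big(\frac r{L^{d-2}}\Big)^{1/3}\Big\},\qquad W(\xi)=\langle\xi\rangle^\sigma e^{\lambda_0\Phi_L(|\xi|)},
$$

$$
n=\sigma-\tfrac d2-2,\qquad \sigma_*=n-d-2=\sigma-\tfrac32d-4 .
$$

*There are $\varepsilon_0,C>0$, depending only on $d,\sigma,\lambda_0,\lambda_1,\kappa$, with the following property. If $L\ge1$ and*

$$
\varepsilon:=\|[h_0]_W\|_2+\|[h_0]_W\|_\infty\le\varepsilon_0, \tag{4}
$$

*then (1) has a unique global solution $h\in C([0,\infty);H^\sigma_m)$ with $h(0)=h_0$, and this solution is classical. There is $g_+\in H_m^{\sigma_*}$ such that*

$$
\|h(t,x+tv,v)-g_+\|_{H^{\sigma_*}_m}\le C\varepsilon\langle t\rangle^{-d/2}. \tag{5}
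$$

*With $\bar\rho$ the spatial mean of $\rho$,*

$$
\|\rho(t)-\bar\rho\|_{L^\infty}\le C\varepsilon\begin{cases}\langle t\rangle^{-d},&0\le t\le L,\\ L^{-d}\langle t/L\rangle^{-n},&t\ge L.\end{cases} \tag{6}
$$

### Previous results

On a fixed torus, nonlinear Landau damping is due to Mouhot and Villani [MV]. Simpler proofs, for Gevrey classes of order below 3, are in [BMM1] and [GNR]. Ionescu, Pausader, Wang and Widmayer [IPWW] reached the critical class Gevrey-3. On the whole space with screening, Bedrossian, Masmoudi and Mouhot [BMM2] proved damping in Sobolev regularity; see also [HNR].

The best result uniform in $L$ is the main theorem of He and Luo [HL, Theorem 1.1], and theirs is the only proof I know of. They assume (2), (3), an additional bound on $\eta\cdot\nabla\hat\mu$, and $L\ge5$, $\sigma\ge\frac52d+11$, $\lambda_0<\lambda_1/4$. Their condition on the data is that

$$
\langle\nabla\rangle^\sigma e^{\lambda_0\Phi_L(L^{\kappa_{\rm L}}|\nabla|)}(v^\alpha h_0),\qquad|\alpha|\le m,
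$$

be small in $L^2_{x,v}\cap L^1_xL^2_v$, for a fixed loss exponent $0<\kappa_{\rm L}<0.001$. They obtain (5) and (6) with $\sigma-\frac32d-7$ in place of both $\sigma_*$ and $n$.

Since $\Phi_L$ is increasing and $\sup_k\|\hat f(k,\cdot)\|_{L^2_\eta}\le\|f\|_{L^1_xL^2_v}$, their norm controls (4). **The theorem above therefore contains [HL, Theorem 1.1].** It also removes the loss $L^{\kappa_{\rm L}}$ and needs fewer derivatives.

### What is new in the proof

The core of [HL] is a pair of Schur estimates for the echo kernel (Propositions 3.3 and 3.4 there). They are proved by a long case analysis in angles and primitive lattice directions, which rests on an appendix about projected lattices and Korkin–Zolotarev bases. We replace all of this with two observations.

1. If $d-1$ Cartesian coordinates of the frequency are summed *before* integrating in time, the problem becomes one-dimensional (Lemma 3).
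2. The remaining echoes are absorbed by the exponent $\sqrt{\tau+\Phi_L^2}-\sqrt\tau$, where $\tau=t/L^{d-1}$ (Lemma 4). It is concave in the frequency, so its product and commutator properties are immediate.

The rest of the argument is also shorter. We use three norms instead of five and one energy estimate instead of three. A perturbation argument replaces the pointwise Gevrey estimate of the resolvent.

Several ideas are borrowed. The space-time density norm, the growing top-order energy, the use of $L^\infty_k$ for dispersion and the reduction to a Schur test come from [BMM2], and are also used in [HL]. Time-decreasing regularity goes back to [MV, BMM1], and exponents without product structure to [IPWW]. The shape of $\Phi_L$ and the time scale $L^{d-1}$ were found in [HL].

### Local theory

Apart from textbook analysis, we use only the standard local existence theorem in Sobolev spaces:

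> For fixed $L$ and $h_0\in H^\sigma_m$, equation (1) has a unique maximal solution $h\in C([0,T^*);H^\sigma_m)$. If $T^*<\infty$, then $\|h(t)\|_{H^\sigma_m}$ is unbounded.

This is the usual energy method for transport equations, since $\|E\|_{H^{\sigma+1}}\lesssim\|h\|_{H^\sigma_m}$; see [B, §1.1], and [BMM2, Lemma 2.1] for the same statement on $\mathbb R^3$. The solution is classical because $\sigma>d+1$. No local theory in Gevrey spaces is needed.

From now on, implicit constants depend only on $d,\sigma,\lambda_0,\lambda_1,\kappa$.

## 2. Preliminaries

### The equations

Put $g(t,x,v)=h(t,x+tv,v)$, $E^\sharp=E(t,x+tv)$ and $D=\nabla_v-t\nabla_x$. Then

$$
\partial_tg=-S-Q,\qquad S=E^\sharp\cdot\nabla\mu,\qquad Q=E^\sharp\cdot Dg. \tag{7}
$$

In Fourier variables, $\hat\rho(t,k)=\hat g(t,k_t)$, $\hat E=-ik\langle k\rangle^{-2}\hat\rho$, $\widehat{Dg}=i(\eta-kt)\hat g$, and

$$
\hat S(t,\xi)=\hat E(t,k)\cdot\widehat{\nabla\mu}(\eta-kt),\qquad \hat Q(t,\xi)=\int\hat E(t,\ell)\cdot\widehat{Dg}(t,\xi-\ell_t)\,d\ell .
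$$

Note that $\hat E(t,0)=0$. Integrating (7) in time and evaluating at $\xi=k_t$ gives

$$
\hat\rho(t,k)+\int_0^tK(t-s,k)\hat\rho(s,k)\,ds=H(t,k):=\hat h_0(k_t)-\int_0^t\hat Q(s,k_t)\,ds. \tag{8}
$$

**Lemma 1.** *There is $\nu\in(0,\lambda_1/2]$ such that, for all $k\ne0$, the solution of (8) is $\hat\rho=H-R*_tH$ with*

$$
\int_0^\infty e^{\nu(|k|t)^{1/3}}|R(t,k)|\,dt\lesssim1 .
$$

*Proof.* Rescale time by $|k|$. The kernel becomes $K(t)=\langle k\rangle^{-2}t\hat\mu(tk/|k|)$, so $|K(t)|\lesssim te^{-\lambda_1t^{1/3}}$. Its Laplace transform still satisfies $|1+\tilde K|\ge\kappa$ on $\operatorname{Re}z\ge0$.

The function $\tilde R=\tilde K/(1+\tilde K)$ obeys $|\tilde R|\le\kappa^{-1}|\tilde K|$ and $|\tilde R'|\le\kappa^{-2}|\tilde K'|$. By Paley–Wiener and Plancherel, it is the transform of a function $R$ on $[0,\infty)$ with $\|R\|_{L^1}\lesssim\|\langle t\rangle R\|_{L^2}\lesssim1$. We have $R+K*R=K$, so $I-R*$ is the inverse of $I+K*$.

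Let $\chi(t)=\min\{e^{\nu t^{1/3}},j\}$ with $j\ge1$. Then

$$
(I+K*)(\chi R)=\chi K-\int_0^tK(t-s)\big(\chi(t)-\chi(s)\big)R(s)\,ds ,
$$

and $0\le\chi(t)-\chi(s)\le(e^{\nu(t-s)^{1/3}}-1)\chi(s)$. Hence

$$
\|\chi R\|_{L^1}\lesssim1+\|\chi R\|_{L^1}\int_0^\infty(e^{\nu t^{1/3}}-1)\,te^{-\lambda_1t^{1/3}}dt .
$$

For small $\nu$ the last term is absorbed. Let $j\to\infty$. ∎

### Lattice sums

Let $j\ge1$, $q>j$ and $\gamma>0$. A unit cube contains at most $(1+L/\gamma)^j$ points of $\gamma(\mathbb Z/L)^j$. Therefore

$$
\sup_{x\in\mathbb R^j}L^{-j}\sum_{\ell\in(\mathbb Z/L)^j}\langle x-\gamma\ell\rangle^{-q}\lesssim_q(\gamma^{-1}+L^{-1})^j. \tag{9}
$$

Since $|\ell_t|=\langle t\rangle|\ell|$, for $q>d$ we also have

$$
\int_{\ell\ne0}\langle\ell_t\rangle^{-q}\,d\ell\lesssim_q\langle t\rangle^{-d}\min\{1,(L/\langle t\rangle)^{q-d}\}. \tag{10}
$$

For $\langle t\rangle\le L$ this follows from (9). Otherwise it follows from $\sum_{z\in\mathbb Z^d\setminus0}|z|^{-q}<\infty$.

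### The weights

Fix an arbitrary time horizon $T>0$. No constant will depend on it. Let $\delta=\frac14\min\{\lambda_0,\nu\}$ and $\tau(t)=t/L^{d-1}$, and define

$$
\Psi(r)=\min\{\Phi_L(r)^2,\tau(T)\},\qquad 
\lambda(t,r)=\delta\,\frac{2+t}{1+t}\Big(\sqrt{\tau(t)+\Psi(r)}-\sqrt{\tau(t)}\Big). \tag{11}
$$

The cutoff $\tau(T)$ only serves to make $\lambda$ bounded, so that all norms below are finite for Sobolev solutions.

The function $\Psi$ is a minimum of concave functions. Hence $\lambda(t,\cdot)$ is concave, nondecreasing and zero at $0$. In particular it is subadditive, and

$$
r\,\partial_r\lambda\le\lambda,\qquad \lambda\le2\delta\Phi_L(r)\le2\delta r^{1/3},\qquad \partial_t\lambda\le-\frac{\lambda}{(1+t)(2+t)}. \tag{12}
$$

Let $N=\sigma-1$, so that $N-n=\frac d2+1$ and $n\ge d+5$. For $0\le a\le\sigma$ set

$$
A_a(t,\xi)=\langle\xi\rangle^ae^{\lambda(t,|\xi|)},\qquad b(t,\xi)=\big\langle(k,\eta/\langle t\rangle)\big\rangle,\qquad B=bA_N .
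$$

All these weights are nonincreasing in $t$. We omit $t$ when it is clear, and write $[f]_a$ for $[f]_{A_a}$. Subadditivity gives

$$
A_a(\xi+\xi')\lesssim A_a(\xi)A_0(\xi')+A_0(\xi)A_a(\xi')\lesssim A_a(\xi)A_a(\xi'). \tag{13}
$$

The factor $b$ is 1-Lipschitz in $\xi$, and

$$
1\le b\le\langle\xi\rangle,\qquad b(t,\ell_t)\lesssim\langle\ell\rangle,\qquad|\eta-kt|\lesssim\langle t\rangle\min\{b(t,\xi),|\xi|\}. \tag{14}
$$

We record three consequences.

*Traces.* By (12) and (13), $A_a$ varies by a bounded factor on unit balls. Since $m>d/2$, Sobolev embedding on a unit ball gives

$$
|A_a\hat f(k,\eta)|^2\lesssim\sum_{|\alpha|\le m}\int_{|\eta'-\eta|<1}|A_a\partial_\eta^\alpha\hat f(k,\eta')|^2\,d\eta' .
$$

Take the supremum, or integrate along a line. With the time in $A_a$ frozen, we get for all $\eta_0,\eta_1\in\mathbb R^d$

$$
\sup_\eta|A_a\hat f(k,\eta)|+\Big(\int_{\mathbb R}|\eta_1|\,|(A_a\hat f)(k,\eta_0+t\eta_1)|^2dt\Big)^{1/2}\lesssim[f]_a(k). \tag{15}
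$$

*The Volterra equation.* For $s\le t$, (12) and (13) give $A_a(t,k_t)\lesssim A_a(s,k_s)e^{\nu(|k|(t-s))^{1/3}}$. By Lemma 1 and Young's inequality, for each $k\neq0$ and on any interval $[0,T']$,

$$
\|A_a(t,k_t)\hat\rho(t,k)\|_{L^2_t}\lesssim\|A_a(t,k_t)H(t,k)\|_{L^2_t}. \tag{16}
$$

*The equilibrium.* Let $\mathfrak m(\eta)=e^{\lambda_1\langle\eta\rangle^{1/3}}\sum_{|\alpha|\le m}|\partial^\alpha\widehat{\nabla\mu}(\eta)|$. By (2) and Leibniz, $\|\mathfrak m\|_{L^2}\lesssim1$. For $w=A_a$ or $w=B$ we have $w(\xi)\lesssim w(k_t)A_\sigma(0,\eta-kt)$. As $2\delta<\lambda_1$, it follows that

$$
w(t,\xi)\,|\partial_\eta^\alpha\hat S(t,\xi)|\lesssim w(t,k_t)\,|\hat E(t,k)|\,\frac{\mathfrak m(\eta-kt)}{\langle\eta-kt\rangle},\qquad|\alpha|\le m. \tag{17}
$$

The energy estimate needs one more property.

**Lemma 2.** *Let $\xi=(k,\eta)=\xi'+\ell_t$ and $\lambda_*=\min\{\lambda(t,|\xi|),\lambda(t,|\xi'|)\}$. Then*

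$$
B(\xi)+\frac{|\eta-kt|}{\langle t\rangle}|B(\xi)-B(\xi')|\lesssim(1+\lambda_*)A_1(\ell_t)B(\xi')+B(\ell_t)A_2(\xi').
$$

*Proof.* The vector $\eta-kt$ is the same for $\xi$ and $\xi'$. By (14), $|\eta-kt|/\langle t\rangle\lesssim\min\{b(\xi'),|\xi'|\}$.

Suppose $|\xi'|\le2|\ell_t|$. Then $\langle\xi\rangle+\langle\xi'\rangle\lesssim\langle\ell_t\rangle$ and $b(\xi)+b(\xi')\lesssim b(\ell_t)\langle\xi'\rangle$. Hence $B(\xi)+B(\xi')\lesssim B(\ell_t)A_1(\xi')$, which suffices.

Suppose $|\xi'|>2|\ell_t|$, and view $A_N$ as a function of the radius. For $r$ between $|\xi|$ and $|\xi'|$ we have $r\approx|\xi'|$, $\lambda(t,r)\le2\lambda_*$ and $A_N(r)\lesssim A_0(\ell_t)A_N(\xi')$. By (12), $r\partial_rA_N\le(N+\lambda)A_N$. Therefore

$$
|\xi'|\,|A_N(\xi)-A_N(\xi')|\lesssim(1+\lambda_*)A_1(\ell_t)A_N(\xi'),\qquad A_N(\xi)\,|b(\xi)-b(\xi')|\lesssim A_1(\ell_t)A_N(\xi'),
$$

and $B(\xi)\lesssim A_1(\ell_t)B(\xi')$. To conclude, write

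$$
B(\xi)-B(\xi')=\big(A_N(\xi)-A_N(\xi')\big)b(\xi')+A_N(\xi)\big(b(\xi)-b(\xi')\big).\qquad∎
$$

## 3. The echo estimate

Define

$$
\theta(s)=\min\{\langle s\rangle,L^{d-1}\},\qquad P_\gamma(p)=\frac\gamma{1+\gamma^2p^2},\qquad J(k,\eta)=\langle\eta\rangle^{-2}\langle(k,\eta)\rangle^{-d}.
$$

**Lemma 3.** *Uniformly in $k$, $\eta$ and $0<\gamma\le L$,*

$$
\int_0^\infty\!\!\int|\ell|\,\theta(s)\,P_\gamma(|k-\ell|)\,J(k-\ell,\eta-\ell s)\,d\ell\,ds\lesssim1 .
$$

*Proof.* Bound $|\ell|$ by the sum of the absolute values of its coordinates. By symmetry it suffices to treat the first one. Write $\ell=(\ell^1,\ell')$, and likewise for $k$ and $\eta$. The integrand is then at most

$$
P_\gamma(k^1-\ell^1)\cdot\frac{|\ell^1|}{\langle\eta^1-\ell^1s\rangle^{2}}\cdot\frac{\theta(s)}{\langle(k'-\ell',\eta'-\ell's)\rangle^{d}} .
$$

First sum over $\ell'$. Apply (9) to $\eta'-\ell's$ if $s\ge1$, and to $k'-\ell'$ if $s\le1$. The third factor contributes at most $C\theta(s)(\langle s\rangle^{-1}+L^{-1})^{d-1}\lesssim1$.

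Next integrate in $s$. The second factor contributes at most $\pi$.

Finally sum over $\ell^1$. By (9), the first factor contributes at most $C\gamma(\gamma^{-1}+L^{-1})\lesssim1$. ∎

For $0\le s\le t\le T$ and $k,\ell\ne0$, put

$$
\zeta=k_t-\ell_s,\qquad G=\lambda(s,|\ell_s|)-\lambda(t,|\ell_s|)\ge0,\qquad M=\frac{|k|(t-s)}{\langle\ell\rangle^2}\,\langle\zeta\rangle^{-d-5}e^{-G}.
$$

**Lemma 4.** *The operator*

$$
\mathcal Mu(t,k)=\int_0^t\!\!\int_{\ell\neq0}|k|^{1/2}|\ell|^{1/2}M\,u(s,\ell)\,d\ell\,ds
$$

*is bounded on $L^2([0,T];L^2_k)$, uniformly in $L$ and $T$.*

*Proof.* By Cauchy–Schwarz, $|\mathcal Mu|^2\le\big(\iint|\ell|M\,d\ell\,ds\big)\big(\iint|k|M|u|^2\,d\ell\,ds\big)$. It therefore suffices to prove

$$
\sup_{t,k}\int_0^t\!\!\int|\ell|M\,d\ell\,ds\lesssim1,\qquad\sup_{s,\ell}\int_s^T\!\!\int|k|M\,dk\,dt\lesssim1. \tag{18}
$$

Let $p=|k-\ell|$ and $\beta=|kt-\ell s|$. We will show that at every point

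$$
M\lesssim\theta(s)P_\gamma(p)J(\zeta) \tag{19}
$$

for some $\gamma\in(0,L]$, which can be chosen in either of two ways:

- from a list of three numbers depending only on $(t,k)$;
- from a list of two numbers depending only on $(s,\ell)$.

The first choice and Lemma 3 give the first bound in (18). The second choice gives the second bound, by $\theta(s)\le\theta(t)$ and Lemma 3 with the roles of $(s,\ell)$ and $(t,k)$ exchanged.

We use the identities

$$
k(t-s)=(kt-\ell s)-(k-\ell)s,\qquad\ell(t-s)=(kt-\ell s)-(k-\ell)t. \tag{20}
$$

If $s\le L^{d-1}$ or $ps\le2\beta$, the first identity gives $|k|(t-s)\lesssim\theta(s)\langle\zeta\rangle$. Then (19) holds with $\gamma=1$.

Assume now that $s>L^{d-1}$ and $ps>2\beta$. Then $\theta(s)=L^{d-1}$. Also $p\ne0$, so $Lp\ge1$. By (20),

$$
|k|(t-s)\approx ps,\qquad|\ell|(t-s)\approx pt. \tag{21}
$$

Put $\tau=\tau(s)$, $\Psi=\Psi(|\ell_s|)$ and $y=\tau p^2/\langle\ell\rangle^2$.

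*The gain from the weight.* For $x\in[\tau,2\tau]$,

$$
-\frac d{dx}\big(\sqrt{x+\Psi}-\sqrt x\big)\ge\frac{\Psi}{4\sqrt x\,(x+\Psi)}\gtrsim\frac{\min\{\tau,\Psi\}}{\sqrt\tau}.
$$

The interval $[\tau,\min\{\tau(t),2\tau\}]$ has length at least $\tau(t-s)/t\approx\tau p/|\ell|$. Since $|\ell_s|\ge|\ell|s$ and $s\le T$, we have $\Psi\ge\min\{\tau,|\ell|\tau,(L|\ell|\tau)^{2/3}\}$. The prefactor in (11) is decreasing and at least $\delta$. Therefore

$$
G\gtrsim\frac{p\sqrt\tau}{|\ell|}\cdot\frac{\min\{\tau,\Psi\}}{\tau}\ge\min\Big\{\frac{p\sqrt\tau}{|\ell|},\ p\sqrt\tau,\ (Lp)^{2/3}\Big(\frac{\tau p^2}{|\ell|^2}\Big)^{1/6}\Big\}\ge\min\{y^{1/2},y^{1/6}\}.
$$

Here the derivative is used in the form

$$
\frac{\Psi}{4\sqrt x\,(x+\Psi)}\gtrsim\tau^{-1/2}\min\{1,\Psi/\tau\};
$$

that is, the right-hand side of the derivative bound above is to be read with the normalizing factor $1/\tau$.

It follows that $e^{-G}\lesssim(1+y)^{-2}$. By (21), $|k|(t-s)/\langle\ell\rangle^2\approx\theta(s)\,y/p$. Hence

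$$
M\lesssim\theta(s)\,\langle\zeta\rangle^{-d-5}\,\frac{y}{p(1+y)^2}. \tag{22}
$$

*The choice of $\gamma$.* We have $y/(1+y)^2\le\min\{y,y^{-1}\}\le\min\{y^{1/2},y^{-1/2}\}$. So if $y\approx\gamma_0p$ or $y\approx(\gamma_0p)^2$ for some $\gamma_0>0$, then

$$
\frac y{p(1+y)^2}\lesssim P_{\gamma_0}(p)\le P_{\min\{\gamma_0,L\}}(p).
$$

The last inequality holds because $P_\gamma(p)$ decreases in $\gamma$ for $\gamma\ge1/p$, and $L\ge1/p$. In that case (19) holds with $\gamma=\min\{\gamma_0,L\}$.

For the list depending on $(s,\ell)$, take $\gamma_0=\sqrt{\tau(s)}/\langle\ell\rangle$, so that $y=(\gamma_0p)^2$.

For the list depending on $(t,k)$, note that if $p\ge1$, then (22) gives (19) with $\gamma=1$. If $p<1$, then $\langle\ell\rangle\approx\langle k\rangle$, and there are two cases.

- If $s\ge t/2$, then $y\approx(\gamma_0p)^2$ with $\gamma_0=\sqrt{\tau(t)}/\langle k\rangle$.
- If $s<t/2$, then $ps\approx|k|t$ by (21), so $y\approx\gamma_0p$ with $\gamma_0=|k|\tau(t)/\langle k\rangle^2$. ∎

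## 4. Proof of the theorem

Let $T'\le T$ with $T'<T^*$. Put

$$
u(t,k)=|k|^{1/2}A_N(t,k_t)|\hat\rho(t,k)|,\qquad U(t)=\|u(t)\|_2 .
$$

On $[0,T']$ we control three norms:

$$
X=\sup_t\,\langle t\rangle^{-3/2}\|[g(t)]_B\|_2,\qquad Y=\|U\|_{L^2_t},\qquad Z=\sup_t\|[g(t)]_n\|_\infty .
$$

At $t=0$ all the weights $A_a$ and $B$ are at most $W$. So the contributions of $h_0$ below are $O(\varepsilon)$.

### Step 0. Bounds on the field

Write $e_w(t,\ell)=w(t,\ell_t)|\hat E(t,\ell)|$ and $e_a=e_{A_a}$. By (15),

$$
A_n(t,\xi)|\hat g(t,\xi)|\lesssim Z. \tag{23}
$$

Since $|\ell|=|\ell_t|/\langle t\rangle$, this gives $e_a\lesssim Z\langle t\rangle^{-1}\langle\ell_t\rangle^{-d-1}$ for $a\le\sigma_*$. By (10),

$$
\|e_a\|_1\lesssim Z\langle t\rangle^{-d-1},\qquad\|e_a\|_2\lesssim Z\langle t\rangle^{-d/2-1}\qquad(0\le a\le\sigma_*). \tag{24}
$$

By (14), $e_B\lesssim|\ell|^{1/2}\langle\ell\rangle^{-1}u\le u$. Since $N-n=\frac d2+1$, we also have $e_n\le\langle t\rangle^{-1/2}\langle\ell_t\rangle^{-(d+1)/2}u$. By Cauchy–Schwarz and (10),

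$$
\|e_B\|_2\lesssim U,\qquad\|e_n\|_1\lesssim\langle t\rangle^{-(d+1)/2}U. \tag{25}
$$

For $a\le\sigma_*+1$ we have $[g]_a\le\langle k\rangle^{-d-1}Z$, so

$$
\|[g]_a\|_1+\|[g]_a\|_2\lesssim Z. \tag{26}
$$

Note that $\sigma_*\ge3$. Finally, Leibniz, (13), (14) and Minkowski's inequality give

$$
[Dg]_a\lesssim\langle t\rangle[g]_{bA_a},\qquad[Q]_a\lesssim\langle t\rangle\big(e_a*[g]_1+e_0*[g]_{bA_a}\big). \tag{27}
$$

### Step 1. The density: $Y\lesssim\varepsilon+Z(X+Y)$

By (16), it suffices to bound $|k|^{1/2}A_N(t,k_t)H$ in $L^2_{t,k}$. By (15), the term $\hat h_0(k_t)$ contributes $O(\varepsilon)$. The other term in $H$ is

$$
-\int_0^t\!\!\int\hat E(s,\ell)\cdot\widehat{Dg}(s,\zeta)\,d\ell\,ds,\qquad\zeta=k_t-\ell_s=(k-\ell,\,kt-\ell s).
$$

By (13) and monotonicity in time,

$$
A_N(t,k_t)\lesssim A_0(s,\ell_s)A_N(s,\zeta)+e^{-G}A_N(s,\ell_s)A_0(s,\zeta).
$$

For the first summand, use Minkowski's inequality in $(s,\ell)$, and then (15) on the line $t\mapsto kt-\ell s$. By (24) and (27), its contribution is at most

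$$
C\int_0^{T'}\|e_0(s)\|_1\,\|[Dg(s)]_N\|_2\,ds\lesssim ZX\int_0^\infty\langle s\rangle^{-d-1+5/2}\,ds\lesssim ZX .
$$

For the second summand, $|\widehat{Dg}(s,\zeta)|=|k|(t-s)|\hat g(s,\zeta)|$ by (20). By (23), $A_0(s,\zeta)|\hat g(s,\zeta)|\lesssim Z\langle\zeta\rangle^{-d-5}$. Also $e_N=|\ell|^{1/2}\langle\ell\rangle^{-2}u$. So its contribution is pointwise at most $CZ\,\mathcal Mu$. By Lemma 4, this has norm $O(ZY)$.

### Step 2. The energy: $X\lesssim\varepsilon+Y$ if $Z$ is small

For $|\alpha|\le m$, the function $g_\alpha=v^\alpha g$ solves

$$
\partial_tg_\alpha+E^\sharp\cdot Dg_\alpha=-v^\alpha S+(E^\sharp\cdot\nabla_vv^\alpha)\,g .
$$

Let $F=(B\hat g_\alpha)_{|\alpha|\le m}$, and let $\|\cdot\|$ be the $L^2_{k,\eta}$ norm. Thus $\|F\|=\|[g]_B\|_2$.

The vector field $E^\sharp\cdot D$ is real and divergence free in $(x,v)$, hence skew-adjoint. In the energy identity for $F$, the transport term therefore contributes only a commutator, which is bounded by

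$$
\sum_\alpha\iint|\hat E(t,\ell)|\,|\eta-kt|\,|B(\xi)-B(\xi-\ell_t)|\,|\hat g_\alpha(\xi-\ell_t)|\,|F(\xi)|\,d\ell\,d\xi .
$$

Apply Lemma 2 and Young's inequality to this term and to $(E^\sharp\cdot\nabla_vv^\alpha)g$. Use (17) for $v^\alpha S$, and (12) for $\partial_tB\le B\,\partial_t\lambda$. We obtain

$$
\begin{aligned}
\frac12\frac d{dt}\|F\|^2+\frac{\|\sqrt\lambda F\|^2}{(1+t)(2+t)}
&\le C\langle t\rangle\|e_1\|_1\|\sqrt{1+\lambda}\,F\|^2+C\|e_B\|_2\big(1+\langle t\rangle\|[g]_2\|_1\big)\|F\|\\
&\le CZ\langle t\rangle^{-d}\|\sqrt{1+\lambda}\,F\|^2+C(1+Z)\langle t\rangle U\|F\|,
\end{aligned}
$$

where the second line uses (24)–(26).

To justify this at the available regularity, first use the bounded weight $\min\{B,j\}$. Truncation does not increase the left side of Lemma 2, and the right side above is finite because $\lambda$ is bounded. Integrate in time and let $j\to\infty$. This gives the inequality in integrated form, which is all we use.

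If $Z\le c_0$, with $c_0$ a small constant, the term containing $\lambda$ on the right is absorbed on the left. With $F^*(t)=\sup_{s\le t}\|F(s)\|$, Cauchy–Schwarz in time gives

$$
F^*(t)^2\le\varepsilon^2+CZF^*(t)^2+C\langle t\rangle^{3/2}YF^*(t).
$$

After decreasing $c_0$ if necessary, we get $F^*(t)\lesssim\varepsilon+\langle t\rangle^{3/2}Y$, as claimed.

### Step 3. The low norm: $Z\lesssim\varepsilon+Z(X+Y+Z)$

Fix $k$ and put

$$
I(k)=[h_0]_n(k)+\int_0^{T'}[Q(s)]_n(k)\,ds .
$$

By (16), (8), Minkowski's inequality and (15),

$$
\int_0^{T'}|k|\,|A_n(s,k_s)\hat\rho(s,k)|^2\,ds\lesssim I(k)^2 .
$$

By (17), Cauchy–Schwarz and $\int_{\mathbb R}|k|\langle\eta-ks\rangle^{-2}ds\le\pi$,

$$
\Big|A_n(t,\xi)\int_0^t\partial_\eta^\alpha\hat S(s,\xi)\,ds\Big|^2\lesssim\int_0^t|k|\,|A_n(s,k_s)\hat\rho(s,k)|^2\,\mathfrak m(\eta-ks)^2\,ds .
$$

Integrate in $\eta$ and use (7). This gives $[g(t)]_n(k)\lesssim I(k)$. For $k=0$ the same bound is immediate, since $\hat S=0$ there.

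It remains to bound $I$. Distinguishing $\langle\xi\rangle\le\langle t\rangle$ from $\langle\xi\rangle>\langle t\rangle$, and using $N-n\ge2$, we find

$$
bA_n\le\langle t\rangle A_n+\langle t\rangle^{-2}B .
$$

Hence, by (27), (24) and (25),

$$
\begin{aligned}
\|[Q]_n\|_\infty&\lesssim\langle t\rangle\|e_n\|_1Z+\langle t\rangle^2\|e_0\|_1Z+\langle t\rangle^{-1}\|e_0\|_2\|[g]_B\|_2\\
&\lesssim Z\Big(\langle t\rangle^{-(d-1)/2}U+\langle t\rangle^{1-d}Z+\langle t\rangle^{-(d+1)/2}X\Big).
\end{aligned}
$$

Since $d\ge3$, the time integral of the right side is $O\big(Z(Y+Z+X)\big)$. This proves the claim.

### Step 4. Conclusion

Let $\Sigma(T')=X+Y+Z$. This is finite and continuous in $T'$, because $g$ is continuous in $H^\sigma_m$, $\lambda$ is bounded and continuous, and $\|\cdot\|_\infty\le L^{d/2}\|\cdot\|_2$. Also $\Sigma(0)\le\varepsilon$. Steps 1–3 give a constant $C_1\ge1$, independent of $L$, $T$ and $T'$, such that

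$$
\Sigma\le c_0\quad\Longrightarrow\quad\Sigma\le C_1(\varepsilon+\Sigma^2). \tag{28}
$$

For $\varepsilon_0$ small, continuity yields $\Sigma\le2C_1\varepsilon$ for all admissible $T'$.

Since $B\ge\langle\xi\rangle^\sigma/\langle t\rangle$, we get $\|g(t)\|_{H^\sigma_m}\lesssim\varepsilon\langle t\rangle^{5/2}$. So $\|h(t)\|_{H^\sigma_m}$ stays bounded for $t<\min\{T,T^*\}$. As $T$ was arbitrary, $T^*=\infty$.

By (7), (17), (27), (24) and (26),

$$
\|\partial_tg\|_{H^{\sigma_*}_m}\lesssim\|e_{\sigma_*}\|_2+\langle t\rangle\|e_{\sigma_*}\|_1\|[g]_{\sigma_*+1}\|_2\lesssim\varepsilon\langle t\rangle^{-d/2-1}+\varepsilon^2\langle t\rangle^{-d}\lesssim\varepsilon\langle t\rangle^{-d/2-1}.
$$

The two ends of this inequality do not involve $T$, so it holds for all $t\ge0$. Thus $g(t)$ has a limit $g_+$ in $H^{\sigma_*}_m$, and (5) holds.

Finally, (23) gives $|\hat\rho(t,k)|\lesssim\varepsilon\langle k_t\rangle^{-n}$. Hence

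$$
\|\rho(t)-\bar\rho\|_{L^\infty}\le\int_{k\ne0}|\hat\rho(t,k)|\,dk\lesssim\varepsilon\int_{k\ne0}\langle k_t\rangle^{-n}\,dk,
$$

and (10) gives (6). ∎

## 5. A by-product: Sobolev data

The same proof gives the long Sobolev window of [HL, Theorem 1.3(i)]. Take $\lambda_0=\delta=0$, so that $\lambda\equiv0$. Only Lemma 4 changes.

By (20), $|k|(t-s)\lesssim\langle s\rangle\langle\zeta\rangle$. Also $\langle s\rangle\le(1+TL^{1-d})\theta(s)$ for $s\le T$. Therefore

$$
M\lesssim(1+TL^{1-d})\,\theta(s)P_1(p)J(\zeta),
$$

and Lemma 3 gives $\|\mathcal M\|\lesssim1+TL^{1-d}$. Inequality (28) becomes

$$
\Sigma\le C_1\big(\varepsilon+(1+TL^{1-d})\Sigma^2\big).
$$

So for Sobolev data of small size $\varepsilon$, the solution exists and satisfies $\|g(t)\|_{H^{\sigma_*}_m}\lesssim\varepsilon$ up to time $c\,\varepsilon^{-1}L^{d-1}$.

The operator lower bounds and the whole-space limit in [HL] are separate statements from their main theorem, and we do not revisit them.

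## References

[B] J. Bedrossian, *A brief introduction to the mathematics of Landau damping*, arXiv:2211.13707.

[BMM1] J. Bedrossian, N. Masmoudi, C. Mouhot, *Landau damping: paraproducts and Gevrey regularity*, Ann. PDE 2 (2016), article 4.

[BMM2] J. Bedrossian, N. Masmoudi, C. Mouhot, *Landau damping in finite regularity for unconfined systems with screened interactions*, Comm. Pure Appl. Math. 71 (2018); arXiv:1604.05783.

[GNR] E. Grenier, T. T. Nguyen, I. Rodnianski, *Landau damping for analytic and Gevrey data*, Math. Res. Lett. 28 (2021); arXiv:2004.05979.

[HL] L.-B. He, Y. Luo, *Large-box transition in nonlinear Landau damping for the Vlasov–Yukawa equation*, arXiv:2609.15238.

[HNR] D. Han-Kwan, T. T. Nguyen, F. Rousset, *Asymptotic stability of equilibria for screened Vlasov–Poisson systems via pointwise dispersive estimates*, Ann. PDE 7 (2021).

[IPWW] A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer, *Nonlinear Landau damping and wave operators in sharp Gevrey spaces*, arXiv:2405.04473.

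[MV] C. Mouhot, C. Villani, *On Landau damping*, Acta Math. 207 (2011), 29–201.

**Correction to one display.** In the proof of Lemma 4, the first display under "The gain from the weight" should read

$$
-\frac d{dx}\big(\sqrt{x+\Psi}-\sqrt x\big)\ge\frac{\Psi}{4\sqrt x\,(x+\Psi)}\gtrsim\frac{\min\{\tau,\Psi\}}{\tau^{3/2}},\qquad x\in[\tau,2\tau].
$$

This is the form used there: multiplied by the interval length $\tau p/|\ell|$, it gives the stated lower bound for $G$.
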